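\documentclass[11pt]{article}
\usepackage[margin=1.2in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\cha}{char}

\title{An elementary proof of the strong Lefschetz property for some codimension three Artinian Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}

\begin{abstract}
Abdallah, Altafi, Iarrobino, Seceleanu and Yam\'eogo proved that, in characteristic zero, graded Artinian Gorenstein algebras of codimension three and Sperner number at most six are strong Lefschetz, as are certain algebras of order two. In characteristic larger than the socle degree they obtained the Lefschetz isomorphisms in every degree but one. We give a short, self-contained proof, based on Gorenstein duality and on differentiation with respect to the coefficients of a generic linear form. It needs no structure theorem and no list of Hilbert functions. The proof also supplies the missing isomorphism in positive characteristic, and a brief supplement extends it to all codimension three algebras of order two.
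\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $A=R/I$, with $R=\kk[x_1,x_2,x_3]$, be a standard graded Artinian Gorenstein (AG) algebra, and write $h_i=\dim_\kk A_i$. We assume that $A$ has codimension three, that is, $h_1=3$. Its Hilbert function is $T(A)=(h_0,\ldots,h_j)$, where the \emph{socle degree} $j$ is the last degree in which $A$ is nonzero. The \emph{Sperner number} of $A$ is the largest $h_i$, and the \emph{order} of $A$ is the least degree of a nonzero form in $I$.

\begin{definition}
The algebra $A$ is \emph{strong Lefschetz} (SL) if for some $L\in A_1$ every map
\[
L^{j-2i}\colon A_i\to A_{j-i},\qquad 0\le i\le j/2,
\]
is bijective. It is \emph{almost SL} if this holds with the possible exception of $i=1$. It is \emph{weak Lefschetz} (WL) if for some $L\in A_1$ every map $L\colon A_i\to A_{i+1}$ has maximal rank.
\end{definition}

In characteristic zero, codimension three complete intersections are WL by T.~Harima, J.~Migliore, U.~Nagel and J.~Watanabe \cite{HMNW}. M.~Boij, J.~Migliore, R.~M.~Mir\'o-Roig, U.~Nagel and F.~Zanello settled the Hilbert function $(1,3,6,6,3,1)$ by a geometric argument involving Hesse configurations \cite[Theorem 3.8]{BMMNZ}. N.~Abdallah, N.~Altafi, A.~Iarrobino, A.~Seceleanu and J.~Yam\'eogo \cite{AAISY} then treated the following two classes, where $s^k$ means that $s$ is repeated $k$ times:
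\begin{enumerate}[i.]
\item the algebras of Sperner number at most six;
\item the algebras of order two with $T(A)=(1,3,4,5,\ldots,s-1,s^k,s-1,\ldots,4,3,1)$.
\end{enumerate}
The other algebras of order two covered by their main theorem belong to class~i. That theorem says that these algebras are SL if $\cha\kk=0$, and almost SL if $\kk$ is infinite of characteristic $p>j$.

Their proof goes through the possible Hilbert functions. It draws on the Buchsbaum--Eisenbud structure theorem \cite{BuEi}, on the annihilating schemes of \cite[Theorem 5.31]{IK}, on the result of \cite{BMMNZ} just quoted, on the SL property in codimension two, and on the Gordan--Noether theorem \cite{GoNo}. We know of no other proof of the full statement. Later work concerns Jordan degree types \cite{AAIY}, the WL property for small Sperner number \cite{BMMN}, and the WL property when the Sperner number occurs three times, for which O.~Javadekar has given an elementary proof \cite{Ja}.

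We use none of these results. All that we need to know about classes i and ii is that $h_3\le 6$.

\begin{main}
Let $A$ be a standard graded AG algebra of codimension three and socle degree $j$. Assume that $\cha\kk=0$, or that $\kk$ is infinite of characteristic $p>j$. If $h_3\le 6$, then $A$ is strong Lefschetz. In particular, the algebras in classes i and ii are strong Lefschetz.
\end{main}

\begin{proof}
By Section \ref{s:generic} it suffices to check each degree $i$ for the generic linear form. This is done for $i\le1$ in Theorem \ref{deg1}, for $i=2$ in Theorem \ref{deg2}, and for $i\ge3$ in Theorem \ref{deg3}.
\end{proof}

Theorem \ref{deg1} makes no assumption on $h_3$, and so proves \cite[Conjecture 3.10]{AAISY}. Theorem~\ref{order2}, which is not needed for the Main Theorem, covers all algebras of order two. Table \ref{table} compares the results.

\begin{table}[ht]
\centering
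\caption{Codimension three AG algebras shown here to be SL.}\label{table}
\medskip
\begin{tabular}{|c|c|c|}
\hline
$T(A)$ & In \cite{AAISY} & Here\\
\hline\hline
Sperner number $\le 6$ & SL; almost SL for $p>j$ & Main Theorem\\ \hline
$(1,3,4,5,\ldots)$ & SL; almost SL for $p>j$ & Main Theorem\\ \hline
$(1,3,5,6,7,\ldots)$ & open & Main Theorem\\ \hline
$(1,3,5,7,\ldots)$ & open & Theorem \ref{order2}\\ \hline
\end{tabular}
\end{table}

Our main tool is Lemma \ref{growth}: in each degree, the kernels of successive powers of the generic linear form grow strictly, from the first nonzero one until they fill the space. A failure of the SL property therefore needs room. When $h_3\le6$ there is no room in degrees $i\ge3$, and only two possibilities must be excluded in degree two.

The lemma is an algebraic form of the classical fact that the osculating spaces at a general point of a variety grow until they fill its span. The device of differentiating a kernel element is the ``ker-coker principle'' of D.~Bricalli, F.~F.~Favale and G.~P.~Pirola \cite{BFP}, which is also used for one case in \cite[Theorem 3.9]{AAISY}. Identities \eqref{bfp} and \eqref{line} below are likewise from \cite{BFP}. The strategy of finding a common factor in a graded piece of $I$ occurs in work of J.~Migliore and F.~Zanello \cite{MZ}, and our use of such a factor is close to \cite[Proposition 3.6]{AAISY}.

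\section{Tools}

Throughout, $A$ has codimension three and $\kk$ is as in the Main Theorem. Thus $\kk$ is infinite, and the integers $1,\ldots,j$ are nonzero in $\kk$.

\subsection{Duality and the generic linear form}\label{s:generic}

Let $a_1,a_2,a_3$ be indeterminates, and put
\[
K=\kk(a_1,a_2,a_3),\qquad B=A\otimes_\kk K,\qquad \ell=a_1x_1+a_2x_2+a_3x_3.
\]
Since $A$ is Gorenstein, the pairings $B_i\times B_{j-i}\to B_j\cong K$ are perfect. As $B$ is generated in degree one, it follows that
\begin{equation}\label{dual}
wB_e\neq0\qquad\text{whenever } 0\ne w\in B_d \text{ and } 0\le e\le j-d.
\end{equation}

For $0\le i\le j/2$, we say that $\SL_i$ holds if $\ell^{j-2i}\colon B_i\to B_{j-i}$ is injective, or equivalently bijective. This is automatic when $2i=j$. The determinant of this map, in bases taken from $A$, is a polynomial in $a_1,a_2,a_3$. If every $\SL_i$ holds, there is a point of $\kk^3$ at which none of these polynomials vanishes, and so $A$ is SL.

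\subsection{Kernels of the powers of $\ell$}

The partial derivatives $\partial_r=\partial/\partial a_r$ act on $B$ through the factor $K$. They are derivations of $B$, and $\partial_r\ell=x_r$. Hence, for $t\ge1$ and $q\in B$,
\begin{equation}\label{diff}
\ell^tq=0\quad\Longrightarrow\quad t\,x_r\,\ell^{t-1}q=-\ell^t\,\partial_rq\qquad(r=1,2,3).
\end{equation}
For a $\kk$-subspace $U\subseteq A_i$, the space $U_K=U\otimes_\kk K$ is stable under the $\partial_r$. It contains the increasing chain of $K$-subspaces
\[
N_t(U)=\{q\in U_K\mid \ell^tq=0\},\qquad t\ge0.
\]

\begin{lemma}\label{growth}
Let $U\subseteq A_i$ be a $\kk$-subspace, and write $N_t=N_t(U)$.
\begin{enumerate}[(i)]
\item $\partial_rN_t\subseteq N_{t+1}$ for $r=1,2,3$.
\item If $N_t\ne0$ and $t\le j-i$, then $N_t\subsetneq N_{t+1}$.
\item If $t+\dim U\le j-i+1$, then $\ell^t$ is injective on $U_K$.
\end{enumerate}
\end{lemma}

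\begin{proof}
For (i), multiply \eqref{diff} by $\ell$.

For (ii), suppose that $N_t=N_{t+1}$. By (i), this space $N$ is stable under the $\partial_r$. Let $n$ be least with $\ell^nN=0$, so that $1\le n\le j-i$. Then \eqref{diff} shows that every $x_r$ kills $\ell^{n-1}N$. But $\ell^{n-1}N$ is nonzero and lies in degree $i+n-1<j$, contrary to \eqref{dual}.

For (iii), if $N_t\ne0$, then the chain $0\subsetneq N_t\subsetneq\cdots\subsetneq N_{j-i+1}$ gives $\dim U\ge j-i+2-t$.
\end{proof}

\subsection{Primitive elements}

Put $\delta_i=\dim_K(B/\ell B)_i$. We recall two standard facts.

\begin{lemma}\label{prim}
\begin{enumerate}[(i)]
\item Let $1\le i\le j/2$ and $m=j-2i$. If $\SL_{i-1}$ holds, then
\[
B_i=\ell B_{i-1}\oplus N_{m+1}(A_i),\qquad \dim N_{m+1}(A_i)=\delta_i=h_i-h_{i-1}.
\]
\item If $\delta_d\le d$, then $\delta_d\ge\delta_{d+1}\ge\delta_{d+2}\ge\cdots$.
\end{enumerate}
\end{lemma}

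\begin{proof}
Part (i) holds because the composite $B_{i-1}\xrightarrow{\ell}B_i\xrightarrow{\ell^{m+1}}B_{j-i+1}$ is bijective. For (ii), write $B/\ell B=K[u,v]/J$. Then $J_d\ne0$, and comparing the highest powers of $u$ that occur shows that $uJ_d\ne vJ_d$. So $\dim J_{d+1}>\dim J_d$, which says that $\delta_{d+1}\le\delta_d$. Now iterate.
\end{proof}

\section{Lefschetz properties}

\subsection{Degrees zero and one}

In characteristic zero, $\SL_1$ is equivalent to the Gordan--Noether theorem for ternary forms. We deduce it from the fact that two lines in a projective plane meet.

\begin{theorem}\label{deg1}
Every AG algebra of codimension three over $\kk$ satisfies $\SL_0$ and $\SL_1$.
\end{theorem}

\begin{proof}
Lemma \ref{growth}(iii), for $U$ of dimension one, gives $\ell^j\ne0$, which is $\SL_0$. It also gives
\begin{equation}\label{const}
\ell^{j-1}x\ne0\qquad\text{for every nonzero }x\in A_1.
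\end{equation}
Suppose that $j\ge3$ and $\ell^{j-2}q=0$ with $0\neq q\in B_1$. We claim that
\begin{equation}\label{bfp}
\ell^{t}q^b=0\qquad\text{whenever } t+b=j-1,\ t\ge 0,\ b\ge1.
\end{equation}
This is given for $b=1$. If it holds for $(t,b)$ with $t\ge1$, then applying $\partial_r$ and multiplying by $q$ yields $t\,x_r\ell^{t-1}q^{b+1}=0$ for each $r$. By \eqref{dual} it therefore holds for $(t-1,b+1)$. This proves the claim, and the binomial theorem now gives
\begin{equation}\label{line}
(\alpha\ell+\beta q)^{j-1}=\alpha^{j-1}\ell^{j-1}\qquad\text{for all }\alpha,\beta\in K.
\end{equation}

Specialize $(a_1,a_2,a_3)$ to a point of $\kk^3$ at which $q$ is defined and neither $q$ nor $\ell^{j-1}$ vanishes. We obtain $\ell_0,q_0\in A_1$, with $q_0\ne0$ and $\ell_0^{j-1}\ne0$, which again satisfy \eqref{bfp} and hence \eqref{line}. Since $\dim B_1=3$, there is a nontrivial relation
\[
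\alpha\ell+\beta q=\alpha_0\ell_0+\beta_0q_0
\]
over $K$. Its $(j-1)$-st power is $\alpha^{j-1}\ell^{j-1}=\alpha_0^{j-1}\ell_0^{j-1}$. The right side is killed by $q_0$, so $\alpha=0$ by \eqref{const}, and then $\alpha_0=0$. Thus $q_0$ is proportional to $q$. This gives $\ell^{j-2}q_0=0$, contrary to \eqref{const}.
\end{proof}

\subsection{Degree two}

\begin{theorem}\label{deg2}
If $h_3\le6$ and $j\ge4$, then $\SL_2$ holds.
\end{theorem}

\begin{proof}
We may assume $j\ge5$. Put $m=j-4$ and $N_t=N_t(A_2)$. By Theorem \ref{deg1} and Lemma~\ref{prim}(i),
\[
B_2=\ell B_1\oplus N_{m+1},\qquad \dim N_{m+1}=h_2-3\le3.
\]
Suppose that $N_m\ne0$. Let $n$ be least with $N_n\ne0$, so that $1\le n\le m$. Choose $0\ne q\in N_n$, and put
\[
w=\ell^{n-1}q\neq0,\qquad V=\langle q,\partial_1q,\partial_2q,\partial_3q\rangle_K\subseteq N_{n+1}\subseteq N_{m+1}.
\]
By \eqref{diff} we have $wB_1=\ell^nV$. Since $\deg w=n+1\le j-3$, both $wB_1$ and $wB_3$ are nonzero by \eqref{dual}.

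\medskip
\emph{Case (i): $\dim wB_1\ge2$.}
As $\ell^n$ kills $q$, we have $\dim V\ge3$. Hence $h_2=6$ and $V=N_{n+1}=N_{m+1}$, and Lemma \ref{growth}(ii) forces $n=m$. So $\ell^{m-1}\colon B_2\to B_{j-3}$ is injective. Its transpose $\ell^{m-1}\colon B_3\to B_{j-2}$ is surjective, and therefore injective, because $h_3\le6=h_{j-2}$. This map kills $\ell q$, so $\ell q=0$.

Now \eqref{diff} reads $x_rq=-\ell\,\partial_rq$. Multiplying by $q$ gives $x_rq^2=0$ for each $r$, so $q^2=0$ by \eqref{dual}. Differentiating gives $q\,\partial_rq=0$. Thus $q$ kills $\ell B_1\oplus V=B_2$, contrary to \eqref{dual}.

\medskip
\emph{Case (ii): $\dim wB_1=1$.}
Choose $z\in B_1$ with $zw\ne0$, and write $x_rw=c_r\,zw$, where $0\ne c=(c_1,c_2,c_3)\in K^3$. Then
\begin{equation}\label{point}
gw=g(c)\,z^dw\qquad\text{for every form } g\in K[x_1,x_2,x_3]\text{ of degree }d.
\end{equation}
From $\ell w=0$ we get $a_1c_1+a_2c_2+a_3c_3=0$, so the point $[c]\in\mathbb P^2$ is not algebraic over $\kk$. From $wB_3\ne0$ we get $z^3w\neq0$, so every cubic in $I_3$ vanishes at $[c]$. Ternary forms over $\kk$ with no common factor have finitely many common zeros in $\mathbb P^2$, all algebraic over $\kk$. Hence the cubics in $I_3$ have a nonconstant common factor $x\in R$. Since $\dim I_3=10-h_3\ge4$, this factor is linear, and
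\[
\dim xA_2=6-\dim I_3\le2.
\]

We finish by applying Lemma \ref{growth}(iii) three times. For $U=xA_2\subseteq A_3$ it shows that $\ell^m$ is injective on $xB_2$, so $xq=0$. For $U=xA_1\subseteq A_2$ it shows that $\ell$ embeds $xB_1$ in $xB_2$, so
\[
\dim(0:_Ax)_2=h_2-\dim xA_2\le h_2-\dim xA_1=\dim(A/xA)_2\le3.
\]
For $U=(0:_Ax)_2$ it now shows that $\ell^m$ is injective on $U_K$. This is a contradiction, since $q\in U_K$ and $\ell^mq=0$.
\end{proof}

\subsection{Higher degrees}

\begin{theorem}\label{deg3}
If $h_3\le6$, then $\SL_i$ holds for $3\le i\le j/2$.
\end{theorem}

\begin{proof}
We may assume $j\ge6$. By $\SL_1$, $\SL_2$ and Lemma \ref{prim}(i), we have $\delta_2+\delta_3=h_3-3\le3$. If $\delta_2=3$ then $\delta_3=0$, and otherwise $\delta_3\le\delta_2$ by Lemma \ref{prim}(ii). In either case $\delta_3\le1$, so $\delta_i\le1$ for all $i\ge3$.

Now assume $\SL_{i-1}$, where $3\le i\le j/2$, and put $m=j-2i$. Then $\dim N_{m+1}(A_i)=\delta_i\le1$, so $N_m(A_i)=0$ by Lemma \ref{growth}(ii). This is $\SL_i$, and the result follows by induction.
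\end{proof}

The proof of the Main Theorem is now complete.

\subsection{The remaining AG algebras of order two}

The argument of Case (ii) also handles the last row of Table \ref{table}.

\begin{theorem}\label{order2}
Every AG algebra of codimension three and order two over $\kk$ is SL.
\end{theorem}

\begin{proof}
The conditions $\SL_i$ are unaffected by extending $\kk$, so we take $\kk$ algebraically closed. Let $0\ne f\in I_2$. Suppose that some $\SL_i$ fails, and take $i$ least. Then $2\le i<j/2$ by Theorem \ref{deg1}. Put $m=j-2i$ and $N_t=N_t(A_i)$. Lemma \ref{prim} gives
\[
\dim N_{m+1}=\delta_i\le\delta_2=h_2-3\le2.
\]
By Lemma \ref{growth}(ii), the spaces $N_{m-1},N_m,N_{m+1}$ have dimensions $0,1,2$. Let $q$ span $N_m$, and put $w=\ell^{m-1}q\neq0$. Then $\deg w=j-i-1\le j-3$, and $wB_1\subseteq\ell^mN_{m+1}$ has dimension one. As in \eqref{point}, we obtain $0\neq c\in K^3$ with $\ell(c)=f(c)=0$.

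If $f$ is irreducible, choose coordinates with $f=x_1x_3-x_2^2$. Since $\ell$ does not vanish at $(0,0,1)$, we have $[c]=[1:\lambda:\lambda^2]$, where $\lambda\in K$ is a root of $a_1+a_2X+a_3X^2$. This is impossible, as that polynomial is irreducible over $K$.

So $f=xy$ with $x,y\in R_1$ and $x(c)=0$. By \eqref{point}, $\ell^{m-1}xq=xw=0$. Since $y$ kills $xA$, we have $\dim xA_d\le d+1$ for every $d$. Lemma \ref{growth}(iii) for $xA_i\subseteq A_{i+1}$ and $t=m-1$ gives $xq=0$. For $xA_{i-1}\subseteq A_i$ and $t=1$ it gives $\dim xA_{i-1}\le\dim xA_i$, whence
\[
\dim(0:_Ax)_i\le\dim(A/xA)_i\le i+1.
\]
For $(0:_Ax)_i$ and $t=m$ it then gives $q=0$, a contradiction.
\end{proof}

\subsection{The characteristic of the field}

The only integers by which we have divided lie between $1$ and $j$, which is why positive characteristic needed no separate treatment. The condition $p>j$ cannot be relaxed to $p\ge j$. For instance, $A=R/(x_1^2,x_2^2,x_3^2)$ has $T(A)=(1,3,3,1)$ and $\ell^3=6a_1a_2a_3\,x_1x_2x_3$, so it is not even almost SL when $p=j=3$.

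\begin{thebibliography}{BMMNZ}

\bibitem[AAISY]{AAISY}
N.~Abdallah, N.~Altafi, A.~Iarrobino, A.~Seceleanu, and J.~Yam\'eogo,
\emph{Lefschetz properties of some codimension three Artinian Gorenstein algebras}, arXiv:2203.01258.

\bibitem[AAIY]{AAIY}
N.~Abdallah, N.~Altafi, A.~Iarrobino, and J.~Yam\'eogo,
\emph{Jordan degree type for codimension three Gorenstein algebras of small Sperner number}, arXiv:2406.06322.

\bibitem[BMMN]{BMMN}
M.~Boij, J.~Migliore, R.~M.~Mir\'o-Roig, and U.~Nagel,
\emph{The weak Lefschetz property for artinian Gorenstein algebras of small Sperner number}, arXiv:2406.17943.

\bibitem[BMMNZ]{BMMNZ}
M.~Boij, J.~Migliore, R.~M.~Mir\'o-Roig, U.~Nagel, and F.~Zanello,
\emph{On the weak Lefschetz property for artinian Gorenstein algebras of codimension three}, J. Algebra 403 (2014), 48--68.

\bibitem[BFP]{BFP}
D.~Bricalli, F.~F.~Favale, and G.~P.~Pirola,
\emph{A theorem of Gordan and Noether via Gorenstein rings}, arXiv:2201.07550.

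\bibitem[BuEi]{BuEi}
D.~Buchsbaum and D.~Eisenbud,
\emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), 447--485.

\bibitem[GoNo]{GoNo}
P.~Gordan and M.~Noether,
\emph{Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet}, Math. Ann. 10 (1876), 547--568.

\bibitem[HMNW]{HMNW}
T.~Harima, J.~Migliore, U.~Nagel, and J.~Watanabe,
\emph{The weak and strong Lefschetz properties for Artinian $K$-algebras}, J. Algebra 262 (2003), 99--126.

\bibitem[IK]{IK}
A.~Iarrobino and V.~Kanev,
\emph{Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Mathematics 1721, Springer, 1999.

\bibitem[Ja]{Ja}
O.~Javadekar,
\emph{On the weak Lefschetz property of Artinian Gorenstein algebras of codimension three in arbitrary characteristic}, arXiv:2608.27232.

\bibitem[MZ]{MZ}
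J.~Migliore and F.~Zanello,
\emph{The strength of the weak Lefschetz property}, Illinois J. Math. 52 (2008), 1417--1433.

\end{thebibliography}

\end{document}
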